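\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{observation}[equation]{Observation}
\newtheorem*{uremark}{Remark}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Gpd}{\mathrm{Gpd}}
\newcommand{\AdTrip}{\mathrm{AdTrip}}
\newcommand{\Cart}{\mathrm{Cart}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eg}{\mathrm{eg}}
\newcommand{\ing}{\mathrm{in}}
\newcommand{\id}{\mathrm{id}}
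\newcommand{\N}{\mathrm{N}}
\newcommand{\Sx}{\mathrm{S}}
\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\otno}{\twoheadleftarrow}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\title[The universal property and the duality of spans]{Short proofs of the universal property and the duality of $\infty$-categories of spans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the main results of Haugseng, Hebestreit, Linskens and Nuiten on $\infty$-categories of spans: the adjunction with twisted arrows, the description of the fibration classified by the span functor, and the $C_2$-action on orthogonal adequate triples. The Segal condition is reduced to the universal property of one pullback, and the treatment of orthogonal triples to one left Kan extension. As an application of the latter we also recover the correspondence between orthogonal adequate triples and cartesian fibrations.
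\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

A span $x\leftarrow w\to y$ combines a contravariant and a covariant operation into one morphism, and composition by pullback imposes the base change formula between the two. For this reason spans index both Mackey functors and six-functor formalisms. Barwick \cite{Ba} constructs an $\infty$-category $\Span(X)$ of spans $x\otno w\into y$ for every \emph{adequate triple} $X$, that is, for every $\infty$-category with classes of \emph{ingressive} ($\into$) and \emph{egressive} ($\onto$) maps which can be pulled back along one another.

The structure theory of this construction is due to Haugseng, Hebestreit, Linskens and Nuiten \cite{HHLN}. Their main results are Theorems \ref{A}, \ref{B} and \ref{C} below. We prove these, and their Theorem \ref{D}, in full generality by shorter arguments. No result about spans is assumed, not even Barwick's theorem that they form an $\infty$-category.

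\begin{introthm}\label{A}
The twisted arrow functor $\Tw\colon\Cat\to\AdTrip$ is left adjoint to $\Span\colon\AdTrip\to\Cat$.
\end{introthm}

A proof was first sketched by Raskin \cite{Ra}. In \cite{HHLN} the Segal condition for spans is verified by Kan extension from a zigzag, and the adjunction is deduced by proving that a generalised Q-construction turns all colimits into limits. Riva \cite{Ri} assumes Barwick's theorem and presents $\Tw(A)$ as a colimit of the posets $\Tw[n]$. Our proof has the same two stages, each done in a few lines. The Segal condition needs only one pullback, at the top vertex of $\Tw[n]$. The adjunction is then a restriction of the one between edgewise subdivision and its right adjoint, whose version for simplicial sets is \cite[Tag 03KU]{Ker}.

\begin{introthm}\label{B}
Let $F\colon B^\op\to\AdTrip$ be a functor and $Y\to B$ the cartesian unstraightening of the underlying diagram of $\infty$-categories. Call a map of $Y$ egressive if its fibrewise part is, and ingressive if its fibrewise part is and it covers an equivalence. Then $Y$ is an adequate triple, and $\Span(Y)\to B^\op$ is the cocartesian fibration classified by $\Span\circ F$, naturally in $F$.

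In particular, $\Span\colon\AdTrip\to\Cat$ classifies $\Span\big((\ast/\!/\AdTrip)^\op\big)\to\AdTrip$.
\end{introthm}

The second statement is the case $F=\id$, since the lax under-category $\ast/\!/\AdTrip$ is by definition the opposite of the corresponding $Y$. The theorem contains the description of dual fibrations by Barwick, Glasman and Nardin \cite{BGN}. Our comparison map comes from the same functors $F(b)\times B/b\to Y$ as that of \cite{HHLN}, but we use the Yoneda lemma in place of their computations with lax colimits. For a related comparison in the case of dual fibrations see \cite[Tag 04F5]{Ker}.

The largest simplification concerns the \emph{orthogonal} adequate triples. In these the two classes form a factorisation system, and all squares with ingressive rows and egressive columns are cartesian.

\begin{introthm}\label{C}
The span construction defines a self-equivalence $\Span^\perp$ of the $\infty$-category $\AdTrip^\perp$ of orthogonal adequate triples. It extends, essentially uniquely, to a $C_2$-action.
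\end{introthm}

The proof in \cite{HHLN} finds pullbacks in $\Span(X)$ by means of internal mapping objects of $\AdTrip$ and Barwick's criterion for cocartesian spans. It identifies the double dual through a localisation of $\Tw\Tw[n]$, and it obtains the coherences of the action from Theorems \ref{B} and \ref{D} and To\"en's computation of $\Aut(\Cat)$. The closest later work is that of Juran \cite{Ju}. He identifies factorisation systems with certain double $\infty$-categories, on which $\Span^\perp$ reverses one of the two directions.

We need none of these tools. In any factorisation system an ingressive map into $x$ can be pushed forward along $g\colon x\to y$ by composing and factoring. The system is an orthogonal adequate triple exactly when this operation $g_!$ is invertible for all egressive $g$. This is a reformulation of Juran's adequacy criterion, and we prove it directly. Passing to spans replaces $g_!$ by its inverse, so the condition is preserved. The equivalence with the double dual is obtained by applying Theorem \ref{A} twice to a functor taken from \cite{HHLN}. The coherences are automatic, because $\Tw[\bullet]$ has no endomorphism other than the identity.

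The operation $g_!$ comes from a left Kan extension, and the same Kan extension proves:

\begin{introthm}\label{D}
A factorisation system consists of the fibrewise and the cartesian maps of some cartesian fibration if and only if it is an orthogonal adequate triple. This identifies $\AdTrip^\perp$ with the $\infty$-category of cartesian fibrations with weakly contractible fibres.
\end{introthm}

The case with terminal objects is due to Lanari \cite{La}. The general proof in \cite{HHLN} uses the relative Rezk nerve, a form of Quillen's Theorem B and a recognition principle for cartesian fibrations. We compute the mapping spaces of the base directly instead.

\begin{uremark}
The contribution of this text lies in the proofs. The further applications in \cite{HHLN}, including their Theorem E and Corollary F, are not treated.
\end{uremark}

\subsection*{Organisation}
Theorems \ref{A}, \ref{B}, \ref{C} and \ref{D} are proved in Sections \ref{sec:A}, \ref{sec:B}, \ref{sec:C} and \ref{sec:D}, respectively. The last two sections do not depend on Section \ref{sec:B}.

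\subsection*{Conventions}
From now on category means $\infty$-category, and universes are enlarged when necessary. We write $\Gpd$ for the category of spaces, $C(x,y)$ for mapping spaces, $\iota C$ for the core, $|C|$ for the realisation and $\Ar(C)$ for $\Fun([1],C)$.

The nerve $\N\colon\Cat\to\Fun(\Delta^\op,\Gpd)$ is fully faithful with image the complete Segal spaces \cite{Re,JT}. With $e\colon\Delta\to\Delta$ the functor $[k]\mapsto[k]\star[k]^\op$, the twisted arrow category is given by $\N\Tw(A)=e^*\N A$. Its projection $(s,t)\colon\Tw(A)\to A\times A^\op$ is a right fibration; see \cite[Section 5.2.1]{HA} and \cite[Appendix A]{HMS}.

From \cite{HTT} we use straightening, pointwise Kan extensions, the facts on factorisation systems recalled below, and Joyal's criterion: $K\to L$ is cofinal if and only if $l/K$ is weakly contractible for all $l\in L$ \cite[Theorem 4.1.3.1]{HTT}.

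\section{Adequate triples and functors into spans}\label{sec:A}

In this section we construct the category of spans and prove Theorem \ref{A}.

\begin{definition}
A \emph{triple} is a category $X$ with wide subcategories $X_\ing$ and $X^\eg$ of ingressive and egressive maps. A commutative square of the form
\begin{equation}\label{eq:square}
\begin{tikzcd}
x'\ar[r,tail]\ar[d,two heads] & x\ar[d,two heads,"g"]\\
y'\ar[r,tail] & y
\end{tikzcd}
\end{equation}
is \emph{ambigressive}. The triple is
\begin{enumerate}
\item \emph{adequate} if every cospan $y'\into y\otno x$ extends to an ambigressive pullback square;
\item a \emph{factorisation system} if every map factors as $x\onto w\into y$ and the egressives are left orthogonal to the ingressives;
\item an \emph{orthogonal adequate triple} if it is both, and every ambigressive square is cartesian.
\end{enumerate}
A functor is \emph{adequate} if it preserves ingressives, egressives and ambigressive pullbacks. Adequate triples and functors form the category $\AdTrip$, and the orthogonal ones span the full subcategory $\AdTrip^\perp$.
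\end{definition}

A functor into an orthogonal adequate triple is thus adequate as soon as it preserves the two classes.

In a factorisation system each class is the orthogonal complement of the other. Indeed, if $x\onto w\into y$ is left orthogonal to all ingressives, then so is $w\into y$, which is therefore orthogonal to itself and invertible; the other case is dual. Hence both classes are closed under retracts, as required in \cite[Definition 5.2.8.8]{HTT}. They also satisfy \emph{cancellation}: if $g$ and $gf$ are ingressive then so is $f$, and dually. Factorisations are unique and functorial, in the sense that composition is an equivalence from the full subcategory of $\Fun([2],X)$ on the diagrams $x\onto w\into y$ to $\Ar(X)$ \cite[Proposition 5.2.8.17]{HTT}.

\begin{example}\label{ex:tw}
The product $A\times A^\op$, with ingressives $A\times\iota A^\op$ and egressives $\iota A\times A^\op$, is an orthogonal adequate triple. Give $\Tw(A)$ the preimages of these classes. A right fibration induces equivalences on slices, and factorisations, lifting problems and pullbacks can all be examined in slices. So $\Tw(A)$ is an orthogonal adequate triple, functorially in $A$.

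A morphism of $\Tw(A)$ is a string $a\to b\to c\to d$, with source $a\to d$ and target $b\to c$. It is ingressive if $c\to d$ is invertible and egressive if $a\to b$ is. Every cospan of an ingressive and an egressive has the form $(a\to c)\into(b\to c)\otno(b\to d)$ for such a string, and $a\to d$ is its pullback. Hence \emph{every ambigressive square of $\Tw(A)$ is the image of one in $\Tw[3]$ under some functor $[3]\to A$}. This includes the degenerate squares, and so all ingressive and egressive maps.
\end{example}

\begin{definition}
For an adequate triple $X$ put $\Sx_n(X)=\Map_{\AdTrip}(\Tw[n],X)$. The category $\Span(X)$ is the value of the left adjoint of $\N$ on the simplicial space $\Sx(X)$.
\end{definition}

\begin{theorem}[Barwick]\label{thm:segal}
The simplicial space $\Sx(X)$ is a complete Segal space, so that $\N\Span(X)\simeq\Sx(X)$.
\end{theorem}

\begin{proof}
By pasting of pullbacks, the Segal condition follows once
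\[
(d_n,d_0)\colon\Sx_n(X)\longrightarrow\Sx_{n-1}(X)\times_{\Sx_{n-2}(X)}\Sx_{n-1}(X)
\]
is an equivalence for all $n\geq2$; this is a familiar form of the condition, cf.\ \cite{GKT}. View $\Tw[n]$ as the poset of intervals in $[n]$, with maps from each interval to its subintervals. It is the cone $P^\triangleleft$ on the poset $P$ of proper intervals. Every chain in $P$ lies in $P'=\Tw[0,n-1]$ or in $P''=\Tw[1,n]$, since its largest member does. So $\N P$ is the pushout of $\N P'$ and $\N P''$ along $\N\Tw[1,n-1]$, and the target above is the space of functors $f\colon P\to X$ that are adequate on $P'$ and $P''$.

Each proper interval is contained in a smallest member of the cospan
\[
[0,n-1]\into[1,n-1]\otno[1,n],
\]
which is therefore coinitial in $P$. Let $\sigma$ be the square formed by this cospan and $[0,n]$. Then $f$ has a limit, and an extension of $f$ to $P^\triangleleft$ is a limit cone if and only if it takes $\sigma$ to a pullback, which is then ambigressive. The ingressives, egressives and ambigressive squares of $\Tw[n]$ are pasted from those of unit size, and each of these lies in $P'$, in $P''$ or in $\sigma$. Thus the adequate extensions of $f$ are exactly its limit cones, and these form a contractible space.

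The edges of $\Sx(X)$ are spans, and the case $n=2$ shows that they compose by pullback. Since $|\Tw[1]|\simeq\ast$, the degeneracy identifies $\Sx_0(X)=\iota X$ with the space of spans with invertible legs. For completeness we must show that an invertible span $x\xleftarrow{a}z\xrightarrow{b}y$ has invertible legs. Let $y\xleftarrow{c}w\xrightarrow{d}x$ be its inverse. The composites
\[
z\times_yw\xrightarrow{\ \pi\ }z\xrightarrow{\ a\ }x\qquad\text{and}\qquad w\times_xz\longrightarrow w\xrightarrow{\ c\ }y
\]
are legs of identity spans, hence invertible. By the second, $c$ has a section, and so does its base change $\pi$. By the first, $\pi$ has a retraction. So $\pi$ is invertible, and therefore $a$ is. The argument for $b$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $e_*$ be the right adjoint of $e^*$ on simplicial spaces. There is a natural equivalence
\[
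\Map_\Cat(\Tw(A),X)\simeq\Map(e^*\N A,\N X)\simeq\Map(\N A,e_*\N X).
\]
For $A=[n]$ it exhibits $\Sx(X)$ as a degreewise union of components of $e_*\N X$. So a functor $\Tw(A)\to X$ corresponds to a map landing in $\Sx(X)$ exactly when its restriction to $\Tw[n]$ is adequate for every $[n]\to A$. By Example \ref{ex:tw} this says that the functor itself is adequate. Hence
\[
\Map_\AdTrip(\Tw(A),X)\simeq\Map(\N A,\Sx(X))\simeq\Map_\Cat(A,\Span(X)).\qedhere
\]
\end{proof}

\begin{observation}\label{obs:maps}
Restriction along $s\colon\Tw[n]\to[n]$ and $t\colon\Tw[n]\to[n]^\op$ gives natural functors
\[
X_\ing\longrightarrow\Span(X)\longleftarrow(X^\eg)^\op.
\]
On nerves they are the identity in degree $0$. In degree $1$ they are the inclusions of the spans with invertible left and right leg, respectively. So they are wide subcategories, whose maps we call \emph{forward} and \emph{backward}. We write $\bar g$ for the backward map given by an egressive $g$. In particular $\Span(C^\flat)\simeq C^\op$, where $C^\flat$ is $C$ with all maps egressive and only the equivalences ingressive.

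Composing a backward with a forward map involves only a pullback of identities, and returns the span with these two legs. Thus composition in $\Span(X)$ is an equivalence
\begin{equation}\label{eq:maps}
\colim_{w\in\iota X}\ X^\eg(w,x)\times X_\ing(w,y)\ \xrightarrow{\ \sim\ }\ \Span(X)(x,y).
\end{equation}
Being given by composition, it is natural for backward maps in $x$ and forward maps in $y$.
\end{observation}

\section{The fibration classified by the span functor}\label{sec:B}

This section is devoted to Theorem \ref{B}. Fix $F\colon B^\op\to\AdTrip$ with cartesian unstraightening $p\colon Y\to B$. The \emph{fibrewise part} of a map $y'\to y$ over $\beta$ is the induced map $y'\to\beta^*y$. Since each $\beta^*$ is adequate, the two classes in Theorem \ref{B} are closed under composition.

\begin{lemma}\label{lem:total}
The triple $Y$ and the functor $p\colon Y\to B^\flat$ are adequate. The functor $q=\Span(p)\colon\Span(Y)\to B^\op$ is a cocartesian fibration with fibres $\Span(F(b))$, and $\bar\phi$ is $q$-cocartesian for every $p$-cartesian $\phi$.
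\end{lemma}

\begin{proof}
Consider $y_1\into y_0\otno y_2$. We may assume that the first map lies in $F(b)$ and that the second covers $\beta\colon b'\to b$. The pullback
\begin{equation}\label{eq:pb}
y_3=\beta^*y_1\times_{\beta^*y_0}y_2\qquad\text{in }F(b')
\end{equation}
completes the cospan to an ambigressive square in $Y$, whose rows cover identities. Apply $Y(z,-)$ to this square and take fibres over $\gamma\colon pz\to b'$ and $\beta\gamma$. The result is $F(pz)(z,\gamma^*-)$ applied to the square defining \eqref{eq:pb}, which is cartesian because $\gamma^*$ is adequate. So the square is a pullback in $Y$. It follows that $Y$ and $p$ are adequate, and that $F(b)$ is the fibre of $p$ in $\AdTrip$. By Theorem \ref{A} the fibre of $q$ is $\Span(F(b))$.

Now let $\phi\colon u\to x$ be $p$-cartesian. We must show that the left square in
\[
\begin{tikzcd}
\Span(Y)(u,z)\ar[r,"-\circ\bar\phi"]\ar[d] & \Span(Y)(x,z)\ar[d] & Y^\eg(w,u)\ar[r,"\phi\circ-"]\ar[d] & Y^\eg(w,x)\ar[d]\\
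B(pz,pu)\ar[r] & B(pz,px) & B(pw,pu)\ar[r] & B(pw,px)
\end{tikzcd}
\]
is cartesian. By \eqref{eq:maps} its top row lies over the space of ingressives $w\into z$, so it suffices to check this for each fixed $w\into z$. As $pw\simeq pz$, we obtain the right square. This is cartesian because $\phi$ is $p$-cartesian and composing with $\phi$ does not change fibrewise parts. Since $p$ has all cartesian lifts, $q$ has all cocartesian lifts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $G\colon B^\op\to\Cat$ classify $q$. For a category $K$, the functor $K\times B(-,b)$ has cartesian unstraightening $K\times B/b$ and cocartesian unstraightening $K\times(B/b)^\op$. So by the Yoneda lemma, restriction to $K\times\{\id_b\}$ gives equivalences
\begin{align*}
\Map^{\mathrm{cart}}_B(K\times B/b,\,Y)&\simeq\Map_\Cat(K,F(b)),\\
\Map^{\mathrm{cocart}}_{B^\op}\big(K\times(B/b)^\op,\,\Span(Y)\big)&\simeq\Map_\Cat(K,G(b)),
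\end{align*}
natural in $K$, $b$ and $F$.

A functor $A\to\Span(F(b))$ is an adequate functor $f\colon\Tw(A)\to F(b)$. The first equivalence extends it to
\[
\tilde f\colon\Tw(A)\times(B/b)^\flat\longrightarrow Y,\qquad(\alpha,\beta)\longmapsto\beta^*f(\alpha),
\]
which is adequate by the description \eqref{eq:pb} of pullbacks. Since the right adjoint $\Span$ preserves products, we obtain a functor
\[
A\times(B/b)^\op\xrightarrow{\ \mathrm{unit}\times\id\ }\Span\big(\Tw(A)\times(B/b)^\flat\big)\xrightarrow{\ \Span(\tilde f)\ }\Span(Y)
\]
over $B^\op$. It takes the maps of each $\{a\}\times(B/b)^\op$ to maps $\bar\phi$ with $\phi$ cartesian, so it preserves cocartesian edges by Lemma \ref{lem:total}. The second equivalence turns it into a functor $A\to G(b)$.

Each step is natural in $A$, $b$ and $F$, so we have constructed a transformation $\Span\circ F\to G$, natural in $F$. Restricting to $\id_b$ shows that its component at $b$ is the identification of $\Span(F(b))$ with the fibre of $q$. It is therefore an equivalence.
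\end{proof}

\section{Duality for orthogonal adequate triples}\label{sec:C}

We prove Theorem \ref{C} in three steps: the span construction preserves orthogonal adequate triples, its square is the identity, and the higher coherences exist uniquely.

\begin{construction}
Let $X$ be a factorisation system, and let $I(x)=\iota(X_\ing/x)$ be the space of ingressives into $x$. For a map $f\colon x\to y$, factoring $w\into x\to y$ as $w\onto w'\into y$ defines
\[
f_!\colon I(x)\longrightarrow I(y),\qquad(w\into x)\longmapsto(w'\into y).
\]
We write $j\colon X^\eg\to X$ for the inclusion and $j_!$ for left Kan extension along it.
\end{construction}

The next formula is of a well-known kind; compare \cite[Proposition 3.4.1]{HN}.

\begin{lemma}\label{lem:kan}
For every $G\colon X^\eg\to\Gpd$ we have
\[
(j_!G)(x)\simeq\colim_{(w\into x)\in I(x)}G(w).
\]
In particular $I\simeq j_!(\ast)$ is a functor on $X$, acting by the maps $f_!$. The naturality square of $j_!G\to I$ at $f$ is cartesian if $f$ is ingressive, and also if $G$ inverts all maps.
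\end{lemma}

\begin{proof}
The inclusion $I(x)\to j/x$ is cofinal, since its comma category under an object $z\to x$ is the contractible space of factorisations $z\onto w\into x$. This gives the formula. It also shows that $(j_!G)(f)$ covers $f_!$ and is given on the fibre over $w\into x$ by $G(w\onto w')$. The last map is invertible in both of the stated cases.
\end{proof}

\begin{proposition}\label{prop:criterion}
A factorisation system is an orthogonal adequate triple if and only if $g_!$ is an equivalence for every egressive $g$. In that case the inverse of $g_!$ is pullback along $g$.
\end{proposition}

\begin{proof}
By uniqueness of factorisations, an ambigressive square \eqref{eq:square} with right edge $g$ is determined by its top row, and $g_!$ takes the top row to the bottom row. So the fibre of $g_!$ over $y'\into y$ is the space of ambigressive squares completing $y'\into y\otno x$. In an orthogonal adequate triple these are exactly the pullback squares. Then $g_!$ is an equivalence with the stated inverse.

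Conversely, suppose that $I$ inverts the egressives. Then every such cospan has a completion, and it remains to show that each square \eqref{eq:square} is cartesian. For $z\in X$ put $H=X(z,-)$, so that $H\simeq j_!X^\eg(z,-)$. We have
\[
H(x')\simeq H(x)\times_{I(x)}I(x')\simeq H(x)\times_{I(y)}I(y')\simeq H(x)\times_{H(y)}H(y').
\]
The outer equivalences are Lemma \ref{lem:kan} for the two rows, and the middle one holds because $I$ inverts the two columns.
\end{proof}

\begin{corollary}\label{cor:dual}
For an adequate triple $X$, let $\Span^\perp(X)$ be $\Span(X)$ with the forward maps as ingressives and the backward maps as egressives. This is a factorisation system. If $X$ is an orthogonal adequate triple, then so is $\Span^\perp(X)$.
\end{corollary}

\begin{proof}
Factorisations exist by \eqref{eq:maps}. Orthogonality of a backward and a forward map asks for a square of mapping spaces to be cartesian. By \eqref{eq:maps} this square lies over $\iota X$. Its fibre over $w$ is the product of a map between values of $X^\eg(w,-)$ with a map between values of $X_\ing(w,-)$, and is thus cartesian.

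The triples $X$ and $\Span^\perp(X)$ have the same spaces $I(x)$. For $g\colon x\onto y$, the composite of a forward map $y'\into y$ with $\bar g\colon y\to x$ is the span $y'\otno y'\times_yx\into x$. So $\bar g_!$ is pullback along $g$. If $X$ is orthogonal, Proposition \ref{prop:criterion} shows first that this is an equivalence, and then that $\Span^\perp(X)$ is an orthogonal adequate triple.
\end{proof}

Adequate functors induce functors preserving forward and backward maps, so $\Span^\perp$ is an endofunctor of $\AdTrip^\perp$.

\begin{theorem}\label{thm:involution}
There is an equivalence $\eta\colon X\to\Span^\perp\Span^\perp(X)$, natural in $X\in\AdTrip^\perp$.
\end{theorem}

\begin{proof}
Let $\im\colon\Ar(X)\to X$ take a map to the middle object of its factorisation. By cancellation, it sends morphisms with invertible target component to ingressives, and those with invertible source component to egressives. As in \cite[Section 4]{HHLN}, restriction along
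\[
[k]\times[1]\longrightarrow[k]\star[k]\subseteq[k]\star[k]^\op\star[k]\star[k]^\op=e(e[k])
\]
defines a functor $\Tw\Tw(X)\to\Ar(X)$. Composing it with $\im$ gives
\[
m\colon\Tw\Tw(X)\longrightarrow X,\qquad(a\to b\to c\to d)\longmapsto\im(a\to c).
\]
The ingressives of $\Tw\Tw(X)$ are invertible on $b$ and $c$, and the egressives are invertible on $a$ and $d$. So $m$ preserves both classes and is adequate.

By Theorem \ref{A}, $m$ is adjoint to a functor $\mu\colon\Tw(X)\to\Span(X)$. This takes the morphism $a\to b\to c\to d$ to the span
\[
\im(a\to d)\otno\im(a\to c)\into\im(b\to c),
\]
which is forward if $c\to d$ is invertible and backward if $a\to b$ is. So $\mu\colon\Tw(X)\to\Span^\perp(X)$ is adequate, its target being orthogonal. By Theorem \ref{A} again, it is adjoint to a functor $\eta\colon X\to\Span^\perp\Span^\perp(X)$. All these constructions are natural in $X$.

On cores $\eta$ is the identity. A morphism in its target consists of a backward and a forward map of $\Span(X)$ with a common source. The space of these is the space of diagrams $x\onto w\into y$ in $X$. The value of $\eta$ on $f\colon x\to y$ is the image under $\mu$ of $\id_x\otno f\into\id_y$, which by the displayed formula is the diagram $x\onto\im(f)\into y$. Thus in degree $1$ the map $\N\eta$ is the factorisation map, which is an equivalence. By the Segal condition $\eta$ is an equivalence of categories.

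Finally, $f$ is ingressive exactly when $x\onto\im(f)$ is invertible, that is, when $\eta(f)$ is forward. Dually, $f$ is egressive exactly when $\eta(f)$ is backward. So $\eta$ is an equivalence of triples.
\end{proof}

For the coherences a weak rigidity statement suffices. Juran \cite{Ju} computes the group in question completely, and Raptis and Steimle \cite{RS} prove a related rigidity result for spans in double categories.

\begin{lemma}\label{lem:rigid}
The group $\Aut(\AdTrip^\perp)$ is discrete.
\end{lemma}

\begin{proof}
Its loop space is the space of automorphisms of the identity functor, so it suffices to show that $\End(\id)$ is contractible. The functor $\Sx\colon\AdTrip^\perp\to\Fun(\Delta^\op,\Gpd)$ is the composite of the equivalence $\Span^\perp$, the forgetful functor and $\N$. It therefore induces monomorphisms on mapping spaces. Spaces of natural transformations are limits of mapping spaces \cite[Proposition 5.1]{GHN}, so $\End(\id)\to\End(\Sx)$ is a monomorphism.

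By the Yoneda lemma, $\End(\Sx)$ is the space of endomorphisms of the cosimplicial triple $\Tw[\bullet]$. As this consists of posets, that space is a set. An endomorphism fixes the two objects of $\Tw[1]$ coming from $\Tw[0]$. It also fixes the third, which is the only one mapping to both. Every object of $\Tw[n]$ comes from $\Tw[1]$, so the endomorphism is the identity. Hence $\End(\Sx)$ is a point, and so is its non-empty subspace $\End(\id)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{thm:involution} and Lemma \ref{lem:rigid}, $\Span^\perp$ is an element with trivial square in the discrete group $\Aut(\AdTrip^\perp)$. So there is a unique homomorphism $C_2\to\Aut(\AdTrip^\perp)$ taking the generator to it. Such a homomorphism is a $C_2$-action.
\end{proof}

\section{Orthogonal adequate triples as cartesian fibrations}\label{sec:D}

In this last section we deduce Theorem \ref{D} from Lemma \ref{lem:kan} and Proposition \ref{prop:criterion}.

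For a cartesian fibration $q\colon X\to C$, the \emph{fibrewise} maps (those inverted by $q$) and the cartesian maps are the egressives and ingressives of a factorisation system \cite[Example 5.2.8.15]{HTT}. Uniqueness of cartesian lifts gives $I(x)\simeq\iota(C/qx)$, with $f_!$ corresponding to composition with $q(f)$. So $X$ is an orthogonal adequate triple by Proposition \ref{prop:criterion}. This defines a functor $\Cart\to\AdTrip^\perp$ on the category of cartesian fibrations and commutative squares preserving cartesian edges.

For the converse, let $X$ be an orthogonal adequate triple, and write $G_z=|X^\eg|(z,-)\colon X^\eg\to\Gpd$ for $z\in X$. A functor $q\colon X\to C$ that inverts the egressives induces $|X^\eg|\to\iota C$, and by adjunction a transformation
\[
\theta_q\colon j_!G_z\longrightarrow C(qz,q-).
\]
In terms of Lemma \ref{lem:kan}, it takes $i\colon w\into x$ and $\gamma\in G_z(w)$ to $q(i)\circ q(\gamma)$.

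\begin{proposition}\label{prop:localisation}
Let $p\colon X\to B$ be the localisation of an orthogonal adequate triple at its egressives. Then $\theta_p$ is an equivalence for all $z$. Moreover, $p$ is a cartesian fibration whose fibrewise and cartesian maps are the egressives and the ingressives.
\end{proposition}

\begin{proof}
Identify $\Fun(B,\Gpd)$ with the full subcategory of functors $H\colon X\to\Gpd$ that invert the egressives. It contains $I$ by Proposition \ref{prop:criterion}, and hence $j_!G_z$ by Lemma \ref{lem:kan}. For each such $H$ the restriction $j^*H$ factors through $|X^\eg|$, so
\[
\Map(j_!G_z,H)\simeq\Map(G_z,j^*H)\simeq H(z).
\]
Thus both $j_!G_z$ and $B(pz,p-)$ corepresent evaluation at $z$. The map $\theta_p$ matches the universal elements, so it is an equivalence.

The transformation $X(z,-)\to B(pz,p-)$ is therefore $j_!$ applied to $X^\eg(z,-)\to G_z$. By Lemma \ref{lem:kan} and pasting, its naturality squares at ingressives are cartesian. This says that the ingressives are $p$-cartesian. Surjectivity of $\theta_p$ shows that every map $pz\to px$ is equivalent in $B/px$ to the image of an ingressive $w\into x$. As $p$ is essentially surjective, it is a cartesian fibration.

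We now have two factorisation systems on $X$, with the egressives contained in the fibrewise maps and the ingressives contained in the cartesian ones. Taking orthogonal complements gives the reverse inclusions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The first assertion has just been proved. For the second, let $q\colon X\to C$ be a cartesian fibration, and factor it as $q=rp$ through the localisation $p$ at the fibrewise maps. Since $\theta_p$ is an equivalence, $r$ is fully faithful if and only if $\theta_q$ is an equivalence for all $z$. At $x$, the map $\theta_q$ lies over $I(x)\simeq\iota(C/qx)$, and on the fibres over $w\into x$ it is
\[
|X^\eg|(z,w)\longrightarrow(\iota C)(qz,qw).
\]
So $r$ is fully faithful if and only if $|X^\eg|\to\iota C$ is, and the same clearly holds for essential surjectivity. As $X^\eg=X\times_C\iota C$, the fibres of this last map are the realisations of the fibres of $q$. We conclude that $q$ is the localisation at its fibrewise maps if and only if its fibres are weakly contractible.

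By the universal property of localisation, a morphism in $\Cart$ out of such a $q$ is the same as a functor of total categories preserving fibrewise and cartesian maps. So the restriction of $\Cart\to\AdTrip^\perp$ to these fibrations is fully faithful. It is essentially surjective by Proposition \ref{prop:localisation}.
\end{proof}

\begin{thebibliography}{HHLN23}

\bibitem[Ba17]{Ba} C.~Barwick, \emph{Spectral Mackey functors and equivariant algebraic $K$-theory (I)}, Adv. Math. \textbf{304} (2017), 646--727.

\bibitem[BGN18]{BGN} C.~Barwick, S.~Glasman and D.~Nardin, \emph{Dualizing cartesian and cocartesian fibrations}, Theory Appl. Categ. \textbf{33} (2018), 67--94.

\bibitem[GKT14]{GKT} I.~G\'alvez-Carrillo, J.~Kock and A.~Tonks, \emph{Decomposition spaces, incidence algebras and M\"obius inversion}, arXiv:1404.3202.

\bibitem[GHN17]{GHN} D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. \textbf{22} (2017), 1225--1266.

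\bibitem[HHLN23]{HHLN} R.~Haugseng, F.~Hebestreit, S.~Linskens and J.~Nuiten, \emph{Two-variable fibrations, factorisation systems and $\infty$-categories of spans}, Forum Math. Sigma \textbf{11} (2023), doi:10.1017/fms.2023.107.

\bibitem[HMS22]{HMS} R.~Haugseng, V.~Melani and P.~Safronov, \emph{Shifted coisotropic correspondences}, J. Inst. Math. Jussieu \textbf{21} (2022), 785--849.

\bibitem[HN26]{HN} R.~Haugseng and T.~Nikolaus, \emph{Unfolding of symmetric monoidal $(\infty,n)$-categories}, arXiv:2611.01994.

\bibitem[JT07]{JT} A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. \textbf{431} (2007), 277--326.

\bibitem[Ju25]{Ju} B.~Juran, \emph{On orthogonal factorization systems and double categories}, arXiv:2501.01363.

\bibitem[La19]{La} E.~Lanari, \emph{Cartesian factorization systems and pointed cartesian fibrations of $\infty$-categories}, arXiv:1911.11533.

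\bibitem[Lu09]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[Lu17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Ker]{Ker} J.~Lurie, \emph{Kerodon}, \url{https://kerodon.net}.

\bibitem[RS26]{RS} G.~Raptis and W.~Steimle, \emph{The span-squares adjunction}, arXiv:2606.10052.

\bibitem[Ra14]{Ra} S.~Raskin, \emph{Chiral principal series categories}, Ph.D. thesis, Harvard University, 2014.

\bibitem[Re01]{Re} C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. \textbf{353} (2001), 973--1007.

\bibitem[Ri26]{Ri} L.~Riva, \emph{Some equivalent characterizations of the twisted arrow category}, arXiv:2612.13641.

\end{thebibliography}

\end{document}
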